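\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{extratheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ker}{\widetilde{\ker}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SH}{\mathit{SymHaar}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The random walk on $p$-groups with a symmetric pairing,\\ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lvov proved that the kernels of the corners of a Haar random symmetric $p$-adic matrix, taken with their pairings, form a reversible Markov chain, and he found its generator. We give short proofs of these results for every prime $p$. Completing the square in the old variables gives the generator. Completing the square in the new variable gives a measure-preserving involution that exchanges two consecutive states, and reversibility follows.
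\end{abstract}

\section{Introduction}

Fix a prime $p$, possibly $2$. To an $n\times n$ matrix $M$ over $\Z_p$ we attach its kernel on $(\Q_p/\Z_p)^n$:
\[
\ker(M)=\{x\in\Q_p^n : Mx\in\Z_p^n\}\big/\Z_p^n .
\]
For Haar random $M$, Friedman and Washington \cite{FW} showed that the law of this group tends to the Cohen--Lenstra distribution. One can also follow the group as the matrix grows.

\begin{question}
How does $\ker(M)$ change when a random row and column are appended to $M$?
\end{question}

\noindent
Lvov answered this in \cite{L1} for matrices without symmetry, and in \cite{L2} for symmetric matrices. In both cases the answer is a reversible Markov chain.

\subsection{The present paper}

We reprove the three main results of \cite{L2}, keeping their numbering.

\paragraph{Symmetric matrices.}
Let $\SH$ be an infinite symmetric matrix whose entries on and above the diagonal are independent Haar random elements of $\Z_p$. Write $\SH_{n,n}$ for its top-left $n\times n$ corner.

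\begin{definition}
For symmetric $M$, we write $\Ker(M)$ for the isomorphism class of $\ker(M)$ equipped with the pairing $\pair{x}{y}=x^TMy \bmod \Z_p$. We put
\[
K_n=\Ker(\SH_{n,n}).
\]
The set of isomorphism classes of finite abelian $p$-groups with a perfect symmetric $\Q_p/\Z_p$-valued pairing is denoted by $X_S$.
\end{definition}

\noindent
If $M$ is non-singular, then $\Ker(M)\in X_S$. Indeed, $M^{-1}\Z_p^n/\Z_p^n$ is finite, and an $x$ that pairs trivially with $M^{-1}\Z_p^n$ lies in $\Z_p^n$. The law of a single $K_n$ was found by Clancy, Kaplan, Leake, Payne and Wood.

\begin{extratheorem}[{\cite[Theorem 2]{CKLPW}}]
Let $G\in X_S$ have rank $r\le n$, and put $\beta_m=\prod_{i=1}^{\lceil m/2\rceil}(1-p^{1-2i})$. Then
\begin{equation}\label{eq:law}
\PP(K_n=G)=\frac{\beta_{n-r}\prod_{j=n-r+1}^{n}(1-p^{-j})}{\#G\,\#\Aut(G,\pair{\,}{\,})}.
\end{equation}
\end{extratheorem}

\noindent
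As $n\to\infty$, this tends to the probability measure
\begin{equation}\label{eq:mu}
\mu(G)=\frac{\prod_{i\ge1}(1-p^{1-2i})}{\#G\,\#\Aut(G,\pair{\,}{\,})}.
\end{equation}

\paragraph{Main results.}
The first result concerns the whole sequence $(K_n)$.

\begin{theorem}\label{thm:markov}
The process $(K_n)$ is a Markov chain on $X_S$. Its generator is the operator $\Delta_S$ defined below.
\end{theorem}

\paragraph{The generator.}
Let $G\in X_S$ and $g\in G$, and let $q\in\Q_p$ satisfy $q\equiv-\pair{g}{g} \bmod \Z_p$. Give $G\times\Q_p$ the pairing
\begin{equation}\label{eq:product}
\pair{(x,s)}{(y,t)}=\pair{x}{y}+qst \mod \Z_p .
\end{equation}
The element $(g,1)$ is orthogonal to itself, so the pairing descends to
\[
G[g,q]=(g,1)^\perp\big/\,\Z_p\,(g,1).
\]
We define $\Delta_S(G)$ to be the random class $G[g,q]$, where $g$ is uniform in $G$ and, given $g$, the number $q$ is Haar random in the coset $-\pair{g}{g}$ of $\Z_p$. We write $\Delta_S(G,G')$ for the probability that the outcome is $G'$. The main theorem identifies this operation with the growth of a matrix.

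\begin{theorem}\label{thm:main}
Let $M$ be a non-singular symmetric $n\times n$ matrix over $\Z_p$. Let $b\in\Z_p^n$ and $c\in\Z_p$ be independent and Haar random. Then, in distribution,
\[
\Ker\begin{bmatrix}M&b\\ b^T&c\end{bmatrix}=\Delta_S\big(\Ker(M)\big).
\]
\end{theorem}

\subsubsection{Reversibility}

\begin{theorem}\label{thm:rev}
The chain generated by $\Delta_S$ is reversible with respect to $\mu$. That is,
\[
\mu(G)\,\Delta_S(G,G')=\mu(G')\,\Delta_S(G',G)\qquad\text{for all }G,G'\in X_S .
\]
\end{theorem}

\noindent
Theorems \ref{thm:markov} and \ref{thm:main} are proved in \S\ref{sec:main}, directly from the definitions. Theorem \ref{thm:rev} is proved in \S\ref{sec:rev}. Unlike the proof of detailed balance in \cite{L2}, ours uses \eqref{eq:law}, so the appendix includes the short count behind that formula.

\subsubsection{Other work on this process}

In \cite{L2}, Theorem \ref{thm:main} is obtained by splitting an exact sequence. The pair $(g,q)$ is defined through the splitting, and its law is found by pulling a random character back to a random subgroup that is not independent of it. Our identity \eqref{eq:square} is the same splitting in coordinates. The gain is that $g$ and $q$ now have formulas, from which their law can be read off.

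For reversibility our route is different. The proof in \cite{L2} builds a weighted graph whose edges are self-dual diagrams, and matches these with pairs of exact sequences. It then follows group orders, automorphism groups and the measure $dq$ through an involution. We need none of these objects, and accordingly we do not recover that description of the edges.

In the later note \cite{L3}, Lvov gives a simple proof of the Markov property and of reversibility for matrices without symmetry, over any profinite local ring. He states that the approach extends to symmetric matrices, but the note does not carry this out, and its method does not describe the generator. The strategy of proving approximate detailed balance from the invariance of Haar measure, and then letting $n\to\infty$, appears there. That proof splits a step into adding a row and adding a column, and neither half preserves symmetry. Lemmas \ref{lem:swap} and \ref{lem:average} take the place of this splitting.

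Shen \cite{Shen} relates cokernels with pairing to congruence classes of matrices up to invertible blocks, and uses the transitions of the corner process to prove quantitative universality.

The linear algebra below is classical. Both completed squares are Schur complements, and the involution of \S\ref{sec:rev} is a variant of the principal pivot transform, or sweep operator.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Notation}

$\Sym_n$ is the compact additive group of symmetric $n\times n$ matrices over $\Z_p$, and $e_1,e_2,\dots$ are the coordinate vectors. We identify $N\in\Sym_{n+1}$ with the triple $(M,b,c)$, where
\[
N=\begin{bmatrix}M&b\\ b^T&c\end{bmatrix},\qquad M\in\Sym_n,\quad b\in\Z_p^n,\quad c\in\Z_p .
\]
A column vector in $\Q_p^{n+1}$ is written $(x,s)$, with $x\in\Q_p^n$ and $s\in\Q_p$.

\subsection{The relation between $\Ker(N)$ and $\Ker(M)$}

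\begin{lemma}\label{lem:square}
Suppose that $M$ is non-singular, and let $G$ be $\ker(M)$ with its pairing. Put
\[
u=M^{-1}b,\qquad g=(u \bmod \Z_p^n)\in G,\qquad q=c-u^TMu .
\]
Then $\det N=q\det M$ and $\Ker(N)\cong G[g,q]$.
\end{lemma}

\begin{proof}
Completing the square gives
\begin{equation}\label{eq:square}
(x,s)^TN(y,t)=(x+su)^TM(y+tu)+qst,
\end{equation}
and hence the determinant. With $x'=x+su$, we have
\[
N(x,s)=\big(Mx',\ u^TMx'+qs\big).
\]
The first component is integral exactly when $x'$ represents an element of $G$. In that case the second is integral exactly when $(x',s)$ is orthogonal to $(g,1)$ under \eqref{eq:product}. Therefore
\[
(x,s)\longmapsto(x+su \bmod \Z_p^n,\ s)
\]
maps $\{v\in\Q_p^{n+1}: Nv\in\Z_p^{n+1}\}$ onto $(g,1)^\perp$. It respects the pairings, by \eqref{eq:square}. The image of $(x,s)$ lies in $\Z_p(g,1)$ if and only if $s\in\Z_p$ and $x\in\Z_p^n$. Passing to quotients gives the isomorphism.
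\end{proof}

\subsection{Deduction of Theorems \ref{thm:main} and \ref{thm:markov}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:square}. The map $b\mapsto g$ is a surjective homomorphism $\Z_p^n\to G$, so $g$ is uniform. Given $b$, the number $q=c-u^TMu$ is Haar random in the coset $-\pair{g}{g}$, which depends only on $g$. This is the law of $(g,q)$ that defines $\Delta_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
In the preceding proof $q\ne0$ almost surely. By induction from the empty matrix, all corners of $\SH$ are therefore non-singular almost surely. The corner $\SH_{n,n}$ determines $K_1,\dots,K_n$ and is independent of the next column. By Theorem \ref{thm:main}, the law of $K_{n+1}$ given this corner is that of $\Delta_S(K_n)$.
\end{proof}

\begin{remark}
By \eqref{eq:law}, every $G\in X_S$ is $\Ker(M)$ for some non-singular $M$. Hence $\Delta_S(G)\in X_S$ almost surely, for every $G\in X_S$.
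\end{remark}

\section{Proof of reversibility}\label{sec:rev}

\subsection{Overview}

When the new diagonal entry $c$ is a unit, bordering $M$ has the same effect on $\Ker$ as subtracting $c^{-1}bb^T$ from $M$. Changing the sign of $c$ undoes this step, so on this event the two consecutive states are exchangeable. A change of basis turns the event into any one of $n$ independent events. Averaging over them removes the restriction on $c$.

\subsection{An involution $\sigma$ on matrices}

On the set $\{N\in\Sym_{n+1}: c\in\Z_p^\times\}$, define
\[
\sigma(M,b,c)=(M-c^{-1}bb^T,\ b,\ -c).
\]

\begin{lemma}\label{lem:swap}
The map $\sigma$ is an involution, preserves Haar measure, and exchanges $\Ker(M)$ and $\Ker(N)$.
\end{lemma}

\begin{proof}
Clearly $\sigma^2$ is the identity. The map translates $M$ by a function of $(b,c)$ and then negates $c$, so it preserves Haar measure. Now complete the square in the last variable:
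\[
(x,s)^TN(y,t)=x^T(M-c^{-1}bb^T)y+c\,(s+c^{-1}b^Tx)(t+c^{-1}b^Ty).
\]
Since $c$ is a unit, this is a change of basis of $\Z_p^{n+1}$, and the block $[c]$ has trivial kernel. So $\Ker(N)$ equals $\Ker$ of the $n\times n$ corner of $\sigma(N)$. The same statement for $\sigma(N)$ reads $\Ker(\sigma(N))=\Ker(M)$.
\end{proof}

\subsection{Removing the condition on $c$}

\begin{lemma}\label{lem:average}
For all $G,G'\in X_S$ and $n\ge1$,
\[
\big|\PP(K_n=G,\,K_{n+1}=G')-\PP(K_n=G',\,K_{n+1}=G)\big|\le\frac1{\sqrt{(p-1)n}} .
\]
\end{lemma}

\begin{proof}
Let $N=(M,b,c)$ be Haar random. We must bound $|\EE f|$, where
\[
f(N)=\mathbf 1\{\Ker(M)=G,\ \Ker(N)=G'\}-\mathbf 1\{\Ker(M)=G',\ \Ker(N)=G\}.
\]
By Lemma \ref{lem:swap}, $\EE\big[f\,\mathbf 1\{c\in\Z_p^\times\}\big]=0$.

For $1\le i\le n$, replace the basis vector $e_{n+1}$ by $e_{n+1}+e_i$. This acts as an automorphism of the compact group $\Sym_{n+1}$, so it preserves Haar measure. It leaves $M$ and $\Ker(N)$ unchanged, hence also $f$, and it turns $c$ into
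\[
c_i=c+2b_i+M_{ii}.
\]
Thus $\EE\big[f\,\mathbf 1\{c_i\in\Z_p^\times\}\big]=0$ for each $i$. Averaging, we get $\EE[fS]=0$, where $S$ is the proportion of units among $c_1,\dots,c_n$.

Given $(b,c)$, the entries $M_{ii}$ are independent and Haar random, so the same is true of the $c_i$. Hence $S$ has mean $\theta=1-1/p$ and variance $\theta(1-\theta)/n$. As $|f|\le1$,
\[
\theta\,|\EE f|=\big|\EE[f\,(\theta-S)]\big|\le\EE|\theta-S|\le\sqrt{\theta(1-\theta)/n}.
\]
Dividing by $\theta$ gives the bound.
\end{proof}

\subsection{Deduction of Theorem \ref{thm:rev}}

By Theorem \ref{thm:markov}, the difference in Lemma \ref{lem:average} is
\[
\PP(K_n=G)\,\Delta_S(G,G')-\PP(K_n=G')\,\Delta_S(G',G).
\]
As $n\to\infty$, it tends to $0$ by the lemma, and to $\mu(G)\Delta_S(G,G')-\mu(G')\Delta_S(G',G)$ by \eqref{eq:law}. \qed

\appendix
\section{The law of a single corner}

This appendix is a version, for kernels, of the count in \cite{CKLPW}. A reader who accepts their theorem can skip it.

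\begin{proof}[Proof of \eqref{eq:law}]
Write $G$ as a direct sum of cyclic groups with generators $\gamma_1,\dots,\gamma_r$ of orders $d_i>1$, and let $M\in\Sym_n$ be Haar random. Then
\[
\#\Aut(G,\pair{\,}{\,})\,\PP(K_n=G)=\sum_\phi\PP\big(\phi\text{ is an isometry onto }\ker(M)\big),
\]
where $\phi$ runs over the injections $G\to(\Q_p/\Z_p)^n$. These are the maps $\gamma_i\mapsto v_i/d_i$, with $v_i\in\Z_p^n$ taken modulo $d_i$, and with $v_1,\dots,v_r$ independent modulo $p$. There are $(\#G)^n\prod_{j=n-r+1}^n(1-p^{-j})$ of them. It remains to show that each term of the sum is $(\#G)^{-n-1}\beta_{n-r}$. After a change of basis, we may take $v_i=e_i$.

Now $\phi$ is an isometry \emph{into} $\ker(M)$ if and only if
\[
M_{ij}\in d_i\Z_p\quad(i\le r<j),\qquad
\frac{M_{ij}}{d_id_j}\equiv\pair{\gamma_i}{\gamma_j} \bmod \Z_p\quad(i\le j\le r).
\]
Here the second condition already forces $d_i$ and $d_j$ to divide $M_{ij}$. These conditions have probability $(\#G)^{-(n-r)}(\#G)^{-(r+1)}=(\#G)^{-n-1}$.

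Assume that they hold. As the pairing on $G$ is perfect, $\ker(M)=\phi(G)\oplus\phi(G)^\perp$. So $\phi$ is onto if and only if the $p$-torsion of $\ker(M)$ has dimension $r$, that is, $M \bmod p$ has corank $r$. The first $r$ rows and columns of $M$ vanish modulo $p$. The requirement is therefore that the remaining block, which is still Haar random, be invertible modulo $p$. This has probability $\beta_{n-r}$, since the proportion of symmetric $m\times m$ matrices over $\mathbb F_p$ that are invertible is $\beta_m$ \cite{Mac}.
\end{proof}

\begin{remark}
The formula also shows that \eqref{eq:mu} has total mass $1$. Fatou's lemma gives $\sum_G\mu(G)\le1$. Since $\PP(K_n=G)\le\mu(G)/\prod_{i\ge1}(1-p^{1-2i})$, dominated convergence then gives equality.
\end{remark}

\end{document}
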